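\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Pb{\mathbb{P}}

\title{A short proof that dense tournaments have many cyclic subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keep each vertex of a tournament independently with probability $p$. Hunter, Liu, Milojevi\'c and Sudakov found the optimal lower bound, in terms of the minimum semidegree, on the probability that the remaining tournament is Hamiltonian. We give a short proof of their theorem, based on a greedy construction, a union bound and two sums of in-degrees. It needs no stability analysis and no concentration inequalities, and it gives an exponentially small error term.
\end{abstract}

\section{Introduction}

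Degree conditions which force a Hamilton cycle usually force much more. Dirac \cite{D} proved that a graph on $n\geq 3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Such a graph in fact has a great many Hamilton cycles \cite{CK}, and it typically stays Hamiltonian when most of its edges are deleted at random \cite{KLS}. The survey \cite{S} describes further results of this kind.

Erd\H{o}s and Faudree \cite{E} raised the corresponding problem for random deletion of vertices. Call a set of vertices \textit{cyclic} if it induces a Hamiltonian subgraph. They asked whether a positive proportion of the vertex subsets of an $(n+1)$-regular graph on $2n$ vertices must be cyclic. Dragani\'c, Keevash and M\"uyesser \cite{DKM} showed that this is so, with the optimal proportion $1/2-o(1)$. Their work has since been extended to clique factors \cite{SWY} and to regular graphs of smaller degree \cite{LNWY}.

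The problem for tournaments was solved by Hunter, Liu, Milojevi\'c and Sudakov \cite{HLMS}. For a tournament $T$, write $\delta^0(T)$ for its \textit{minimum semidegree}, the smallest of all its in-degrees and out-degrees. Throughout, $S\subseteq V(T)$ is a random set which contains each vertex independently with probability $p$, and $T_p=T[S]$. All paths and cycles are directed, and $o(1)$ refers to $n\to\infty$ with the other parameters fixed.

\begin{theorem}[\cite{HLMS}]\label{thm:HLMS}
Fix $p\in(0,1)$ and an integer $t\geq 1$. Every $n$-vertex tournament $T$ with $\delta^0(T)\geq \lfloor\frac{n-1-t}{4}\rfloor+t$ satisfies
\[\Pb[T_p\text{ is Hamiltonian}]\geq 1-(1-p)^t-o(1).\]
When $n-t\equiv 1\bmod 4$, this probability is at least $1-(1-p)^{t+1}-o(1)$.
\end{theorem}

The following example from \cite{HLMS} shows that the first bound is sharp when $n-t\not\equiv 1\bmod 4$. Take a set $X$ of $t$ vertices, and split the other vertices as evenly as possible into sets $V_1,V_2$, each inducing a tournament which is as regular as possible. Orient the edges between these sets as $V_1\to V_2\to X\to V_1$. A cycle which meets both $V_1$ and $V_2$ has to visit $X$, and $S$ misses $X$ with probability $(1-p)^t$.

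The purpose of this note is to give a short proof of Theorem~\ref{thm:HLMS}. We prove it in the following form, which covers both bounds at once and has a smaller error term.

\begin{theorem}\label{thm:main}
For every $p\in(0,1)$ and every integer $t\geq 1$ there is $c>0$ such that the following holds for all large $n$. If $T$ is an $n$-vertex tournament with $4\delta^0(T)\geq n+3t-4$, then
\[\Pb[T_p\text{ is Hamiltonian}]\geq 1-(1-p)^t-e^{-cn}.\]
\end{theorem}

To deduce Theorem~\ref{thm:HLMS}, note that its hypothesis gives $4\delta^0(T)\geq (n-4-t)+4t=n+3t-4$. If $n-t\equiv 1\bmod 4$, then nothing is lost in the rounding, so $4\delta^0(T)\geq n+3(t+1)-4$ and Theorem~\ref{thm:main} applies with $t+1$ in place of $t$.

Let us compare the argument with that of \cite{HLMS}, which is the only earlier proof we know. That proof distinguishes two cases, according to whether $T$ has a balanced cut with almost all edges in one direction. If there is no such cut, it combines concentration of degrees with a stability statement. Otherwise it cleans the cut, optimizes the resulting partition, and analyses the degrees of the leftover vertices. We keep three ideas from its last stage: to aim for strong connectivity, to look for either $t$ connecting vertices or a large matching of backward edges, and to find these by summing in-degrees. The new ingredient is a direct construction of the two sides, which works for every $T$ and replaces all the other steps.

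The construction uses a directed version of bootstrap percolation \cite{CLR}; see \cite{G} for edge counts at closed sets of this process under a minimum degree condition. General results on connectivity under vertex sampling appear in \cite{CGGHK,CHS}. They concern graphs whose connectivity grows with $n$, whereas in the example above deleting $t$ vertices destroys strong connectivity. The only result we quote in the proof is Camion's theorem \cite{C}: \textit{every strongly connected tournament on at least three vertices is Hamiltonian}.

\section{Proof overview}\label{sec:overview}

Say that $v$ \textit{reaches} $u$ if $T_p$ contains a path from $v$ to $u$, possibly of length zero. Before sampling, we will choose two sets $A$ and $B$ such that, with high probability, each vertex of $A\cap S$ reaches all of $S$, and each vertex of $B\cap S$ is reached by all of $S$. A single surviving vertex of $A\cap B$, or a single surviving edge from $B$ to $A$, then makes $T_p$ strongly connected. The two sets may overlap and need not cover $V(T)$. In the example above, one should think of $A=V_1\cup X$ and $B=V_2\cup X$.

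The first lemma provides $A$. Applied to the reversed tournament, it also provides $B$.

\begin{lemma}\label{lem:closure}
Let $p\in(0,1)$, let $m$ be an integer with $1\leq m\leq n/200$, and let $T$ be an $n$-vertex tournament in which all in-degrees are at least $n/5$. Then there is a set $A\subseteq V(T)$ with $|A|\geq n/15$ such that
\begin{enumerate}
\item[(a)] every vertex outside $A$ has fewer than $m$ out-neighbours in $A$, and
\item[(b)] with probability at least $1-n^2(1-p)^m$, every vertex of $A\cap S$ reaches every vertex of $S$.
\end{enumerate}
\end{lemma}

The second lemma is deterministic. It shows that there are enough ways to get from $B$ to $A$, and it is the only place where the exact degree condition matters.

\begin{lemma}\label{lem:count}
Let $t,m\geq 1$ be integers, let $n\geq\max\{40t,200m\}$, and let $T$ be an $n$-vertex tournament with $4\delta^0(T)\geq n+3t-4$. Let $A,B\subseteq V(T)$ have size at least $n/15$. Suppose that every vertex outside $A$ has fewer than $m$ out-neighbours in $A$, and every vertex outside $B$ has fewer than $m$ in-neighbours in $B$. Then $|A\cap B|\geq t$, or there is a matching of at least $n/(200m)$ edges directed from $B$ to $A$.
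\end{lemma}

We prove these lemmas in Sections~\ref{sec:closure} and~\ref{sec:count}, and combine them in Section~\ref{sec:completing}.

\section{Vertices which reach the whole sample}\label{sec:closure}

For each target $u$, we greedily collect vertices which are very likely to reach $u$. The set $A$ consists of the vertices collected for every target.

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
For each $u\in V(T)$, build a set $A_u$ as follows. Start with $u$ and its in-neighbours. As long as some vertex $v$ outside the current set has at least $m$ out-neighbours in it, record a set $W_{u,v}$ of $m$ such out-neighbours, and add $v$. None of this depends on $S$. Put
\[A=\bigcap_{u\in V(T)}A_u.\]
When the process stops, every vertex outside $A_u$ has fewer than $m$ out-neighbours in $A_u$. Since $A\subseteq A_u$ for all $u$, and each vertex outside $A$ lies outside some $A_u$, this gives (a).

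At most $n^2$ sets $W_{u,v}$ were recorded, so $S$ meets all of them with probability at least $1-n^2(1-p)^m$. Suppose that it does, and let $u\in S$. Then every $v\in A_u\cap S$ reaches $u$, by induction on the time at which $v$ was added. Indeed, this is clear for $u$ and its in-neighbours, and any later $v$ has an out-neighbour in $W_{u,v}\cap S$, which entered $A_u$ before $v$. As $A\subseteq A_u$, this gives (b).

It remains to bound $|A|$. Let $U$ be a smallest of the sets $A_u$, and let $\ell=|U|$, so that $\ell\geq n/5\geq 40m$. A vertex outside $A$ lies outside some $A_u$, and hence has in-degree at least $|A_u|-m\geq\frac{39}{40}\ell$. On the other hand, at most $mn\leq \ell^2/8$ edges enter $U$ from outside. Therefore
\[|U\setminus A|\cdot\frac{39}{40}\ell\leq\sum_{v\in U}d^-(v)\leq\binom{\ell}{2}+\frac{\ell^2}{8}\leq\frac58\ell^2.\]
It follows that $|U\setminus A|\leq 2\ell/3$, and so $|A|\geq \ell/3\geq n/15$.
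\end{proof}

\section{Counting backward edges}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The statement is unchanged if we reverse all edges and swap $A$ with $B$, so we may assume that $|A|\leq|B|$. Suppose that $s=|A\cap B|\leq t-1$. Write $A'=A\setminus B$, $B'=B\setminus A$, $a=|A'|$ and $r=n-|A\cup B|$, and let $e(B',A')$ be the number of edges from $B'$ to $A'$. Then
\[2a+s+r\leq n\qquad\text{and}\qquad a\geq \frac{n}{15}-t\geq\frac{n}{25}\geq 4m.\]
Each of the $r$ vertices outside $A\cup B$ sends fewer than $m\leq a/4$ edges to $A'$. Summing the in-degrees of the vertices of $A'$, we get
\[\delta^0(T)\,a\leq\binom a2+sa+\frac{ra}{4}+e(B',A').\]
After multiplying by $4/a$, this becomes
\[\frac{4e(B',A')}{a}\geq 4\delta^0(T)+2-(2a+s+r)-3s\geq (n+3t-4)+2-n-3(t-1)=1.\]
Thus at least $a/4\geq n/100$ edges go from $B'$ to $A'$. Since $B'$ lies outside $A$ and $A'$ lies outside $B$, every vertex is in fewer than $m$ of these edges. Choosing them greedily gives a matching of size at least $n/(200m)$.
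\end{proof}

\section{Completing the proof}\label{sec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $k\geq 1$ with $(1-p^2)^k\leq(1-p)^t$. Let $n\geq\max\{40t,200k\}$ and set $m=\lfloor n/(200k)\rfloor$. Since $\delta^0(T)\geq (n-1)/4\geq n/5$, we can apply Lemma~\ref{lem:closure} to $T$ and to its reverse, obtaining sets $A$ and $B$ respectively. Consider the following events.
\begin{enumerate}
\item[(i)] Every vertex of $A\cap S$ reaches all of $S$, and every vertex of $B\cap S$ is reached by all of $S$.
\item[(ii)] There are $v\in B\cap S$ and $w\in A\cap S$ with $v=w$ or $v\to w$.
\item[(iii)] $|S|\geq 3$.
\end{enumerate}
If (i) and (ii) hold, then for all $x,y\in S$ there is a walk in $T_p$ from $x$ through $v$ and $w$ to $y$. If (iii) holds as well, then $T_p$ is Hamiltonian by Camion's theorem.

By Lemma~\ref{lem:closure}(b), event (i) fails with probability at most $2n^2(1-p)^m$. By Lemma~\ref{lem:count}, either $|A\cap B|\geq t$ or there are $k$ disjoint edges from $B$ to $A$. Hence (ii) fails with probability at most $\max\{(1-p)^t,(1-p^2)^k\}=(1-p)^t$. Finally, (iii) fails with probability at most $\binom n2(1-p)^{n-2}\leq n^2(1-p)^m$. Altogether,
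\begin{equation}\label{eq:explicit}
\Pb[T_p\text{ is Hamiltonian}]\geq 1-(1-p)^t-3n^2(1-p)^{\lfloor n/(200k)\rfloor}.
\end{equation}
As $k$ depends only on $p$ and $t$, the last term is at most $e^{-cn}$ for some $c=c(p,t)>0$ and all large $n$.
\end{proof}

\section{Concluding remarks}

It is remarked in \cite{HLMS} that $p$ may be allowed to tend to zero slowly. Inequality \eqref{eq:explicit} makes this quantitative, since it holds whenever $n\geq\max\{40t,200k\}$. For $p\leq 1/2$ we have $1-p\geq e^{-2p}$, so we can take $k=\lceil 2t/p\rceil\leq 3t/p$. Consequently there is an absolute constant $C$ such that the error term in \eqref{eq:explicit} is at most $1/n$ whenever $C\sqrt{t\log n/n}\leq p\leq 1/2$. In particular, $t$ may grow with $n$. It would be interesting to know how small $p$ can be, for fixed $t$, if $T_p$ is still to be Hamiltonian with probability at least $(1-o(1))(1-(1-p)^t)$.

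\begin{thebibliography}{99}

\bibitem{C} P. Camion, Chemins et circuits hamiltoniens des graphes complets, \textit{C. R. Acad. Sci. Paris} 249 (1959), 2151--2152.

\bibitem{CGGHK} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, Tight bounds on vertex connectivity under sampling, \textit{ACM Trans. Algorithms} 13 (2017).

\bibitem{CLR} J. Chalupa, P. L. Leath and G. R. Reich, Bootstrap percolation on a Bethe lattice, \textit{J. Phys. C} 12 (1979), L31--L35.

\bibitem{CHS} M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165.

\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \textit{Combinatorica} 29 (2009), 299--326.

\bibitem{D} G. A. Dirac, Some theorems on abstract graphs, \textit{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DKM} N. Dragani\'c, P. Keevash and A. M\"uyesser, Cyclic subsets in regular Dirac graphs, \textit{Int. Math. Res. Not.} (2025), rnaf215.

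\bibitem{E} P. Erd\H{o}s, A selection of problems and results in combinatorics, \textit{Combin. Probab. Comput.} 8 (1999), 1--6.

\bibitem{G} K. Gunderson, Minimum degree conditions for small percolating sets in bootstrap percolation, arXiv:1703.10741.

\bibitem{HLMS} Z. Hunter, T. Liu, A. Milojevi\'c and B. Sudakov, Cyclic subsets of tournaments, \textit{Random Structures Algorithms} (2026); arXiv:2508.03634.

\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Robust Hamiltonicity of Dirac graphs, \textit{Trans. Amer. Math. Soc.} 366 (2014), 3095--3130.

\bibitem{LNWY} H. Liu, M. Niu, L. Wang and Z. Yan, Tight staircase bounds for cyclic subsets below Dirac's threshold, arXiv:2607.06551.

\bibitem{S} B. Sudakov, Robustness of graph properties, in \textit{Surveys in Combinatorics 2017}, Cambridge University Press, 2017, 372--408.

\bibitem{SWY} W. Sun, S. Wei and D. Yang, Clique factors in random samplings of regular graphs, arXiv:2512.20287.

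\end{thebibliography}

\end{document}
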